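\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator\lk{lk}

\title{A short proof of the flag upper bound theorem\\ for 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zheng proved that the balanced join of two circles is the only flag 3-manifold on $n$ vertices with the largest possible face numbers. We give a short proof in which one double count, inside one vertex link, yields both the bound and the uniqueness. The proof applies without change to flag 3-dimensional Eulerian complexes, and the same count recovers Zheng's theorem on the edges of flag 5-manifolds. We also extend the bound on the number of edges to all flag weak 3-pseudomanifolds.
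\end{abstract}

\section{Introduction}

How many faces can a triangulated sphere have, given its dimension and its number of vertices? The answer was found by McMullen \cite{M} for boundaries of polytopes and by Stanley \cite{St} in general. For \emph{flag} spheres, those in which every clique of the graph is a face, the expected answer is quite different. For $n\geq 4m$, write $J_m(n)$ for the join of $m$ circles whose lengths add up to $n$ and differ by at most one. The inequalities below were proposed by Nevo and Petersen \cite{NP}, and the uniqueness by Lutz and Nevo \cite{LN}.

\begin{conjecture}\label{conj}
Let $m\geq 2$. A flag $(2m-1)$-sphere $\Delta$ with $n$ vertices satisfies $f_i(\Delta)\leq f_i(J_m(n))$ for $1\leq i\leq 2m-1$, and each of these inequalities is strict unless $\Delta=J_m(n)$.
\end{conjecture}

Here $f_i$ counts faces of dimension $i$. For $m=2$ the inequalities follow from the work of Gal \cite{G} on roots of $h$-polynomials, and this argument extends to 3-manifolds \cite[Remark 1.8]{AH1}. Adamaszek and Hladk\'y \cite{AH2} settled the conjecture, even for manifolds, when $n$ is sufficiently large. Zheng \cite{Z1} proved it for all flag 3-manifolds, and for the number of edges of all flag 5-manifolds. The remaining face numbers in dimension five were treated in \cite{Z2}.

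There are two proofs of the 3-dimensional theorem in \cite{Z1}, and in both the harder part is uniqueness. The first uses a separation lemma to show that the non-neighbors of a vertex of maximum degree span a connected graph. In the extremal case this graph is a tree, which is shown to be a path by an induction based on the Jordan curve theorem. Complexes with few vertices are classified separately. The second proof, valid for Eulerian complexes, combines inclusion-exclusion on each facet with a global double count and convexity. Its case of equality requires another double count in the vertex links, followed by a criterion for being a join.

Our main contribution is a shorter proof, which covers the Eulerian case as well. From Zheng's first proof we keep the choice of a vertex $v$ of maximum degree, a device familiar from Erd\H{o}s's proof of Tur\'an's theorem \cite{E}, and we arrive at the same intermediate bound as \cite[Lemma 3.3]{Z1}. The new step is to count the \emph{missing} edges between the link of $v$ and the remaining vertices. A triangle has only two common neighbors, so each triangle of the link meets many missing edges. Summing over these triangles gives the bound. When the sum is tight, the link is a suspension (as in \cite[Lemma 5.9]{Z1}) and every missing edge ends at one of its two poles, so the complex is a join.

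Section 2 recalls the definitions and proves two standard facts. Section 3 contains the proof of the theorem. The later sections are supplements: Section 4 applies the same count in dimension five, Section 5 bounds the number of edges of flag weak 3-pseudomanifolds, and Section 6 comments on higher dimensions.

\section{Preliminaries}

All simplicial complexes are finite, and all manifolds are closed. The \emph{link} of a face $\sigma$ of $\Delta$ is $\lk_\Delta\sigma=\{\tau:\tau\cap\sigma=\emptyset,\ \tau\cup\sigma\in\Delta\}$. The \emph{join} of complexes on disjoint vertex sets is $\Gamma*\Gamma'=\{\sigma\cup\sigma':\sigma\in\Gamma,\ \sigma'\in\Gamma'\}$. The \emph{suspension} of $\Gamma$ is its join with two non-adjacent vertices, the \emph{poles}. A \emph{circle} is a cycle graph. We write $V(\Delta)$ for the vertex set and $\deg_\Delta z$ for the number of neighbors of a vertex $z$. A \emph{non-neighbor} of $z$ is a vertex other than $z$ that is not adjacent to $z$.

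Suppose that all maximal faces, or \emph{facets}, of $\Delta$ have $d$ vertices. Faces with $d-1$ vertices are then called \emph{ridges}, and $\Delta$ is a \emph{weak $(d-1)$-pseudomanifold} if each ridge lies in exactly two facets. The complex $\Delta$ is \emph{Eulerian} if every link has the Euler characteristic of the sphere of its dimension, that is,
\begin{equation}\label{eq:euler}
\sum_{\sigma\in\Delta,\ \sigma\supseteq\tau}(-1)^{|\sigma|}=(-1)^d\qquad\text{for all }\tau\in\Delta,\text{ including }\tau=\emptyset.
\end{equation}
Taking $\tau$ to be a ridge shows that Eulerian complexes are weak pseudomanifolds. Both classes are closed under taking links. We need only two textbook facts about a triangulated manifold of odd dimension: it is Eulerian, and its 1-dimensional links are circles.

\begin{lemma}\label{lem:flag}
Let $\Delta$ be a flag weak $(d-1)$-pseudomanifold.
\begin{enumerate}[(a)]
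\item The link of a face is the flag complex induced on the common neighbors of its vertices. Each ridge has exactly two common neighbors, and they are not adjacent. Each 1-dimensional link is a disjoint union of circles of length at least four.
\item Every vertex $z$ has $\deg_\Delta z\leq f_0(\Delta)-2$, and in the case of equality $\Delta$ is the suspension of $\lk_\Delta z$. Moreover, $f_0(\Delta)\geq 2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (a) holds because faces are the same as cliques. The other two follow, since each ridge lies in two facets and there is no clique of size $d+1$.

For (b), each facet of $\lk_\Delta z$ is a ridge of $\Delta$ whose second common neighbor is a non-neighbor of $z$. So $z$ has a non-neighbor, and if it has only one, that vertex is adjacent to all vertices of $\lk_\Delta z$. The last claim follows from the first by induction on $d$.
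\end{proof}

\begin{lemma}\label{lem:f}
A 2-dimensional Eulerian complex with $k+2$ vertices has $3k$ edges and $2k$ triangles. A 3-dimensional Eulerian complex has $f_3=f_1-f_0$ and $f_2=2(f_1-f_0)$.
\end{lemma}

\begin{proof}
In dimension two, $f_0-f_1+f_2=2$ and $2f_1=3f_2$. In dimension three, $f_0-f_1+f_2-f_3=0$ and $2f_2=4f_3$.
\end{proof}

\section{The proof of the upper bound theorem for flag 3-manifolds}

We first fix notation for this section and the next. Let $\Delta$ be a flag weak pseudomanifold of dimension at least two with $n$ vertices. Choose a vertex $v$ of maximum degree, and put
\[
L=\lk_\Delta v,\qquad U=V(\Delta)\setminus V(L),\qquad |V(L)|=k+2,\qquad |U|=s+2.
\]
Thus $v\in U$ and $n-k=s+4$. For $z\in V(L)$, let $\mu(z)$ be the number of non-neighbors of $z$ in $U$. Then $M=\sum_{z\in V(L)}\mu(z)$ is the number of missing edges between $V(L)$ and $U$.

\begin{lemma}\label{lem:count}
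With this notation,
\begin{enumerate}[(a)]
\item $\sum_{z\in\tau}\mu(z)\geq s\geq 0$ for every facet $\tau$ of $L$;
\item $f_1(\Delta)\leq n+k(n-k)+\big(f_1(L)-3k\big)-\frac12(M-2s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The common neighbors of the ridge $\tau$ are $v$ and one non-neighbor of $v$. Both lie in $U$, and each of the other $s$ vertices of $U$ has a non-neighbor in $\tau$. This proves (a).

The degrees in $\Delta$ add up to $2f_1(L)+(k+2)(s+2)-M$ over $V(L)$, and to at most $(k+2)(s+2)$ over $U$. Hence $f_1(\Delta)\leq f_1(L)+(k+2)(s+2)-M/2$. This is (b), because $(k+2)(s+2)=n+k(n-k)-3k+s$.
\end{proof}

We can now prove \cite[Theorems 3.4, 5.4 and 5.10]{Z1} together.

\begin{theorem}[Zheng]\label{thm:3}
Let $\Delta$ be a flag 3-manifold, or more generally a flag 3-dimensional Eulerian complex, with $n$ vertices, and let $1\leq i\leq 3$. Then $f_i(\Delta)\leq f_i(J_2(n))$, with equality exactly when $\Delta=C*D$, where $C$ and $D$ are disjoint unions of circles with $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$ vertices. The only manifold attaining equality is $J_2(n)$.
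\end{theorem}

\begin{proof}
By Lemma \ref{lem:f} it is enough to treat $i=1$. The joins in the statement, $J_2(n)$ among them, have $n+\lfloor n^2/4\rfloor$ edges.

The link $L$ has $3k$ edges and $2k$ triangles. By Lemma \ref{lem:flag}, a vertex $z$ of $L$ lies in exactly $\deg_L z$ of these triangles, and $\deg_L z\leq k$. Summing Lemma \ref{lem:count}(a) over the triangles of $L$ gives
\begin{equation}\label{eq:main}
2k\cdot s\ \leq\sum_{z\in V(L)}\mu(z)\deg_L z\ \leq\ kM.
\end{equation}
So $M\geq 2s$, and Lemma \ref{lem:count}(b) yields
\[
f_1(\Delta)\leq n+k(n-k)\leq n+\lfloor n^2/4\rfloor .
\]

Suppose that equality holds throughout. Then $M=2s$, and (\ref{eq:main}) shows that
\begin{equation}\label{eq:tight}
\deg_L z=k\quad\text{whenever}\quad\mu(z)>0.
\end{equation}
Also, $k$ and $n-k$ differ by at most one. Since $n+k(n-k)=f_1(\Delta)\leq n(k+2)/2$, we have $k\geq n-k$. Hence $k=\lceil n/2\rceil\in\{s+4,s+5\}$.

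We claim that $L$ is the suspension of some $C=\lk_L z$ on whose vertices $\mu$ vanishes. If $s>0$, pick $z$ with $\mu(z)>0$. By (\ref{eq:tight}) and Lemma \ref{lem:flag}(b), $L$ is the suspension of $C=\lk_L z$. The vertices of $C$ have degree $4<k$ in $L$, so $\mu$ vanishes on them by (\ref{eq:tight}). If $s=0$, then $\mu$ vanishes everywhere and $k\in\{4,5\}$. The average degree $6k/(k+2)$ of $L$ then exceeds $k-1$, so some $z$ has $\deg_L z=k$, and Lemma \ref{lem:flag}(b) again gives the claim.

Each vertex of $C$ is now adjacent to the two poles of $L$ and to all of $U$, that is, to every vertex outside $C$. As $\Delta$ is flag, $\Delta=C*D$, where $D$ is induced on the other $n-k$ vertices. Here $C$ is the link in $\Delta$ of the edge $\{v,z\}$, and $D$ is the link of any edge of $C$. So both are disjoint unions of circles, and both are single circles if $\Delta$ is a manifold.
\end{proof}

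\section{The number of edges of flag 5-manifolds}

To repeat the argument in dimension five we need two facts about the 4-dimensional link $L$. The first is due to Gal \cite{G}, and we include a proof for completeness. It follows Gal's plan, with the real root supplied by a standard argument on independence polynomials (see \cite{Sh, SS}).

\begin{lemma}[Gal]\label{lem:gal}
A flag 4-dimensional Eulerian complex $L$ with $k+2$ vertices has at most $3k+\lfloor k^2/4\rfloor$ edges.
\end{lemma}

\begin{proof}
If every vertex has exactly one non-neighbor, then $L$ is the boundary of the 5-dimensional cross-polytope, with $k=8$ and $40$ edges. So assume that some vertex has two non-neighbors.

For $W\subseteq V(L)$ put $P_W(x)=\sum_{\sigma\in L,\,\sigma\subseteq W}(-x)^{|\sigma|}$, and let $P=P_{V(L)}$. If $W$ consists of a vertex and two of its non-neighbors, then $P_W$ is $1-3x$ or $1-3x+x^2$, and has a root in $(0,\frac12)$. Let $\rho<\frac12$ be the least positive number at which some $P_W$ vanishes. Since $P_W(0)=1$, we have $P_W(\rho)\geq 0$ for all $W$. For a vertex $w\notin W$ with set of neighbors $N$, flagness gives
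\[
P_{W\cup\{w\}}(\rho)=P_W(\rho)-\rho\,P_{W\cap N}(\rho)\leq P_W(\rho).
\]
Starting from a set with $P_W(\rho)=0$ and adding vertices one at a time, we get $P(\rho)=0$.

Expanding $P(1-x)=\sum_{\sigma\in L}(x-1)^{|\sigma|}$ and using (\ref{eq:euler}) gives $P(1-x)=-P(x)$. Hence $P(x)=(1-2x)\,Q(x-x^2)$ for a quadratic polynomial $Q$. Comparing the coefficients of $1$, $x$ and $x^2$ shows that $Q(u)=1-ku+(f_1(L)-3k)u^2$. As $Q$ has the real root $\rho-\rho^2$, we conclude that $4(f_1(L)-3k)\leq k^2$.
\end{proof}

\begin{lemma}\label{lem:half}
Let $L$ be as in Lemma \ref{lem:gal}. A vertex $z$ lies in at most half of the facets of $L$, and if it lies in exactly half, then $\deg_L z=k$.
\end{lemma}

\begin{proof}
Let $X$ consist of $z$ and its non-neighbors. For a facet $\sigma$ containing $z$, let $\sigma'$ be the other facet containing $\sigma\setminus\{z\}$. Then $z\notin\sigma'$, and $\sigma'\setminus X=\sigma\setminus\{z\}$ by Lemma \ref{lem:flag}(a). So $\sigma\mapsto\sigma'$ is injective, which proves the first claim.

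If $z$ lies in half of the facets, then every facet is some $\sigma$ or $\sigma'$, so no face has two vertices in $X$. Consider the sum $\sum_{\tau\in L}(-1)^{|\tau|}=-1$. By (\ref{eq:euler}), the faces through any given vertex of $X$ contribute $-1$. The faces avoiding $X$ form $\lk_L z$ and contribute $1$. Thus $|X|=2$.
\end{proof}

For manifolds, the next statement is \cite[Theorem 4.3]{Z1}. The inequality was extended to Eulerian normal pseudomanifolds in \cite{Z2}.

\begin{theorem}\label{thm:5}
A flag 5-dimensional Eulerian complex $\Delta$ with $n$ vertices satisfies $f_1(\Delta)\leq f_1(J_3(n))$, with equality exactly when $\Delta$ is a join of three complexes, each a disjoint union of circles with $\lfloor n/3\rfloor$ or $\lceil n/3\rceil$ vertices in total. The only manifold attaining equality is $J_3(n)$.
\end{theorem}

\begin{proof}
We use the notation of Section 3. Let $t(z)$ be the number of facets of $L$ containing $z$. By Lemmas \ref{lem:count}(a) and \ref{lem:half},
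\[
f_4(L)\cdot s\ \leq\sum_{z\in V(L)}\mu(z)\,t(z)\ \leq\ \tfrac12 f_4(L)\,M,
\]
so $M\geq 2s$. Put $p=\lceil k/2\rceil$, $q=\lfloor k/2\rfloor$ and $r=n-k=s+4$. Lemmas \ref{lem:count}(b) and \ref{lem:gal} give
\[
f_1(\Delta)\leq n+pq+pr+qr\leq f_1(J_3(n)),
\]
since among integers with sum $n$, the quantity $pq+pr+qr$ is largest exactly when they differ by at most one. The joins in the statement attain this bound.

Suppose that equality holds. Then $f_1(L)=3k+pq$ and $M=2s$, and Lemma \ref{lem:half} gives (\ref{eq:tight}). The degrees of $J_3(n)$ differ by at most one and have the same average as those of $\Delta$. So $k+2$ is at least the maximum degree $n-\lfloor n/3\rfloor+2$ of $J_3(n)$. Hence $r=\lfloor n/3\rfloor$ and $p,q\in\{s+4,s+5\}$.

Some vertex $z$ has $\deg_L z=k$. For $s>0$ this follows from (\ref{eq:tight}). For $s=0$ we have $k=8$, $9$ or $10$, and the average degree of $L$, namely $80/10$, $94/11$ or $110/12$, exceeds $k-1$. So $L$ is the suspension of $K=\lk_L z$, which has $k$ vertices and $k+pq$ edges. By Theorem \ref{thm:3}, $K=C_1*C_2$, where $C_1$ and $C_2$ are disjoint unions of circles with $p$ and $q$ vertices.

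If $s>0$, then $p,q\geq 5$, so each vertex of $K$ has at least two non-neighbors in $L$, and $\mu$ vanishes on $K$ by (\ref{eq:tight}). If $s=0$, then $\mu$ vanishes everywhere. In either case $\Delta=C_1*C_2*D$, where $D$ is induced on the other $r$ vertices. Each factor is a 1-dimensional link in $\Delta$, and the result follows.
\end{proof}

\section{The number of edges of flag weak 3-pseudomanifolds}

Adamaszek and Hladk\'y \cite[Problem 17(i)]{AH2} asked whether the bounds of Conjecture \ref{conj} hold for flag weak pseudomanifolds with many vertices. For edges in dimension three, the answer is yes for every $n$. The argument, which is independent of Sections 3 and 4, adapts the classical Cauchy--Schwarz proof of Mantel's theorem.

\begin{proposition}\label{prop:weak}
A flag weak 3-pseudomanifold $\Delta$ with $n$ vertices has at most $n+\lfloor n^2/4\rfloor$ edges.
\end{proposition}

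\begin{proof}
Call two edges \emph{opposite} if their union is a facet, and put $\ell(e)=f_0(\lk_\Delta e)=f_1(\lk_\Delta e)$. Then $e$ is opposite to exactly $\ell(e)$ edges. Let $e=\{x,y\}$ be opposite to $e'$. Since $\lk_\Delta e'$ is an induced union of circles containing $e$, only four of its vertices are adjacent to $x$ or $y$. Since $x$ and $y$ have $\ell(e)$ common neighbors,
\[
\deg_\Delta x+\deg_\Delta y\leq n-\big(\ell(e')-4\big)+\ell(e).
\]
Divide by $\ell(e)$ and sum over all ordered pairs $(e,e')$ of opposite edges:
\[
\sum_{x\in V(\Delta)}(\deg_\Delta x)^2\leq (n+4)f_1(\Delta)+\sum_{(e,e')}\Big(1-\frac{\ell(e')}{\ell(e)}\Big).
\]
The last sum is at most zero, as one sees by pairing $(e,e')$ with $(e',e)$ and using $t+1/t\geq 2$. The left-hand side is at least $4f_1(\Delta)^2/n$. Hence $f_1(\Delta)\leq n(n+4)/4$.
\end{proof}

The other conclusions of Theorem \ref{thm:3} fail in this generality.

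\begin{example}\label{ex:chess}
The faces of the $4\times5$ chessboard complex are the placements of non-attacking rooks on a $4\times 5$ board. This complex is flag, and it is a weak 3-pseudomanifold because three rooks leave exactly two squares free. It has $20$ vertices, $120$ edges and $120$ facets, whereas $J_2(20)$ has $120$ edges and $100$ facets. So it maximizes $f_1$ without being one of the joins in Theorem \ref{thm:3}, and it exceeds the bounds on $f_2$ and $f_3$.
\end{example}

\section{Concluding Remarks}

The injection in Lemma \ref{lem:half} uses neither the dimension nor the Eulerian property. In the notation of Section 3, we therefore have $M\geq 2s$ and
\[
f_1(\Delta)\leq n+k(n-k)+f_1(L)-3k
\]
for every flag weak pseudomanifold of dimension at least two. As in \cite[Proposition 4.2]{Z1}, the bound on $f_1$ in Conjecture \ref{conj} would thus follow from the analogue of Lemma \ref{lem:gal} in higher even dimensions; compare \cite[Conjecture 18]{AH2}.

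We do not know whether Proposition \ref{prop:weak} extends to all odd dimensions. If it does, joins will again not be the only maximizers: the $2m\times(2m+1)$ chessboard complex has $n=2m(2m+1)$ vertices, and both its graph and that of $J_m(n)$ are regular of degree $n-4m$.

\begin{thebibliography}{99}

\bibitem{AH1} M.~Adamaszek and J.~Hladk\'y, \emph{Dense flag triangulations of 3-manifolds via extremal graph theory}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2743--2764.

\bibitem{AH2} M.~Adamaszek and J.~Hladk\'y, \emph{Upper bound theorem for odd-dimensional flag triangulations of manifolds}, Mathematika \textbf{62} (2016), 909--928.

\bibitem{E} P.~Erd\H{o}s, \emph{On the graph theorem of Tur\'an} (in Hungarian), Mat. Lapok \textbf{21} (1970), 249--251.

\bibitem{G} \'S.~R.~Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. \textbf{34} (2005), 269--284.

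\bibitem{LN} F.~H.~Lutz and E.~Nevo, \emph{Stellar theory for flag complexes}, Math. Scand. \textbf{118} (2016), 70--82.

\bibitem{M} P.~McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika \textbf{17} (1970), 179--184.

\bibitem{NP} E.~Nevo and T.~K.~Petersen, \emph{On $\gamma$-vectors satisfying the Kruskal--Katona inequalities}, Discrete Comput. Geom. \textbf{45} (2011), 503--521.

\bibitem{SS} A.~D.~Scott and A.~D.~Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. \textbf{118} (2005), 1151--1261.

\bibitem{Sh} J.~B.~Shearer, \emph{On a problem of Spencer}, Combinatorica \textbf{5} (1985), 241--245.

\bibitem{St} R.~P.~Stanley, \emph{The upper bound conjecture and Cohen--Macaulay rings}, Studies in Appl. Math. \textbf{54} (1975), 135--142.

\bibitem{Z1} H.~Zheng, \emph{The flag upper bound theorem for 3- and 5-manifolds}, arXiv:1512.06958.

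\bibitem{Z2} H.~Zheng, \emph{The upper bound theorem for flag homology 5-manifolds}, arXiv:1805.09179.

\end{thebibliography}

\end{document}
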